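\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbf{D}}

\title{Sharp spectral stability estimates for higher order elliptic operators via extension from the exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} We give a short proof of the theorem of Burenkov and Lamberti which bounds the variation of the Dirichlet and Neumann eigenvalues of an elliptic operator of order $2m$ by a sharp power of the measure of the symmetric difference of two open sets. The proof uses only a Sobolev extension operator, H\"older's inequality and the Min-Max Principle. It applies to Lipschitz boundaries for every $m$, whereas the original theorem requires boundaries of class $C^{m-1,1}$.

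\vspace{11pt}

\noindent
{\bf Keywords:} Higher order elliptic operators, domain perturbation, eigenvalue estimates, extension operators, Lipschitz open sets.

\vspace{6pt}
\noindent
{\bf 2020 Mathematics Subject Classification:} 35P15, 35J40, 46E35, 47A75.

\section{Introduction}

Let $\Omega$ be a bounded open set in $\R^N$ and let $m\in\N$. We are concerned with the eigenvalues $\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots$ of the uniformly elliptic operator
\begin{equation}\label{op}
Hu=(-1)^m\sum_{|\alpha|=|\beta|=m}D^{\alpha}\left(A_{\alpha\beta}(x)D^{\beta}u\right),\qquad x\in\Omega,
\end{equation}
with bounded measurable coefficients, under Dirichlet or Neumann boundary conditions. The coefficients are kept fixed and $\Omega$ varies.

Burenkov and Lamberti \cite[Thm.~4.1]{BL12} proved that if the eigenfunctions on $\Omega_1$ belong to $W^{m,p}(\Omega_1)$ for some $2<p\le\infty$, then
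\begin{equation}\label{intro}
\lambda_n[\Omega_2]\le\lambda_n[\Omega_1]+c_n|\Omega_1\vartriangle\Omega_2|^{1-\frac2p}
\end{equation}
whenever $|\Omega_1\vartriangle\Omega_2|<c_n^{-1}$ and both sets lie in a uniform class $C^{m-1,1}_M(\A)$ (see Definition~\ref{class}). In Theorem~\ref{main} we prove (\ref{intro}), with the same dependence of $c_n$ on the data, in the Lipschitz class $C^{0,1}_M(\A)$, which contains $C^{m-1,1}_M(\A)$. Two-sided estimates follow in Corollaries~\ref{inclusion} and \ref{twosided}.

The case $m=1$ goes back to \cite{BL07,BL08}. For second order Dirichlet problems, Kozlov \cite{Ko} later derived an estimate of this type from an asymptotic formula involving orthogonal projections. Lemenant, Milakis and Spinolo \cite{LMS} used projections and a covering argument to bound the variation of the eigenvalues of the Laplacian by Hausdorff distances. For operators of arbitrary order, estimates in terms of such distances are in \cite{BL09}. We know of no proof of (\ref{intro}) for $m>1$ other than that of \cite{BL12}.

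All of the difficulty in (\ref{intro}) lies in turning functions on $\Omega_1$ into admissible functions on $\Omega_2$. In \cite{BL12} this is done by composing with local deformations which move points only in a set of small measure. Their higher derivatives are singular, so several deformations are combined to cancel the singular terms in the chain rule. The cancellation is quantified by a weighted one-dimensional inequality, the local maps are pasted together, and an abstract stability theorem from \cite{BL07} is applied.

We need no deformations. Let $E_G$ be a Sobolev extension operator for an open set $G$. Our test functions on $\Omega_2$ are
\begin{equation}\label{formulas}
E_{\Omega_1}u\quad\mbox{(Neumann)},\qquad\quad
u-E_G(u|_G),\ \ G=\R^N\setminus\overline{\Omega}_2\quad\mbox{(Dirichlet)},
\end{equation}
where in the second formula $u$ is continued by zero. It does not matter where the correction $E_G(u|_G)$ is supported. Since $u|_G$ is carried by $\Omega_1\setminus\Omega_2$, the correction is small in $W^{m,p'}$, with $p'$ the exponent conjugate to $p$. In the quadratic form it is paired with a function bounded in $W^{m,p}$, and this produces the exponent $1/p'-1/p=1-2/p$.

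Both formulas in (\ref{formulas}) are familiar: the first is customary for Neumann problems (cf.\ \cite{BL07}), and the second is a standard projection in the theory of function spaces (cf.\ Triebel \cite{Tr}). The use of transition operators together with the Min-Max Principle is taken from \cite{BL07}. The point of this paper is that the second formula, estimated in the two exponents $p$ and $p'$, replaces the whole construction of \cite[Section~3]{BL12}. The extension theorem is already an ingredient of that construction. Moreover, in the class $C^{m-1,1}_M(\A)$ it is an elementary reflection argument, which we include in Remark~\ref{reflection}.

The proof of (\ref{intro}) is given in Sections 3 and 4. In Section 5 we show, by a short computation, that the exponent is sharp for each $2<p\le\infty$.

\section{Preliminaries and notation}

The Sobolev spaces $W^{m,q}(\Omega)$, $1\le q\le\infty$, consist of complex-valued functions, and $W^{m,2}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $W^{m,2}(\Omega)$. For a family $X=(X_\alpha)_{|\alpha|\le m}$ of functions on $\R^N$ we put $\|X\|_q=\sum_{|\alpha|\le m}\|X_\alpha\|_{L^q(\R^N)}$. We write $\D_\Omega u$ for the family $(D^\alpha u)_{|\alpha|\le m}$, each member being continued by zero outside $\Omega$. Thus $\|u\|_{W^{m,q}(\Omega)}=\|\D_\Omega u\|_q$. If $2<p\le\infty$ and $1/p+1/p'=1$, H\"older's inequality gives
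\begin{equation}\label{holder}
\|X\|_{p'}\le|S|^{1-\frac2p}\|X\|_p\qquad\mbox{if $X$ vanishes outside $S$.}
\end{equation}

We use the classes of open sets of \cite{BL12}. For $V\subset\R^N$ and $\rho>0$ let $V_\rho=\{x\in V:\ d(x,\partial V)>\rho\}$. Points of $\R^N$ are written as $x=(\bar x,x_N)$.

\begin{defn}\label{class}
An atlas $\A$ consists of a number $\rho>0$, integers $1\le s'\le s$, open sets $V_1,\dots,V_s$ and rotations $r_1,\dots,r_s$ such that $r_j(V_j)=W_j\times]a_j,b_j[$, where $W_j$ is a product of $N-1$ bounded open intervals and $a_j,b_j\in\R$. We set $U=\cup_{j=1}^sV_j$.

Given $M>0$, an open set $\Omega$ belongs to $C^{0,1}_M(\A)$ if
\begin{itemize}
\item[(i)] $\Omega\subset\cup_{j=1}^s(V_j)_\rho$ and $\Omega$ meets each $(V_j)_\rho$;
\item[(ii)] $V_j\subset\Omega$ for $j>s'$;
\item[(iii)] for $j\le s'$ there is a function $g_j:\overline W_j\to[a_j+\rho,b_j-\rho]$, with Lipschitz constant at most $M$, such that
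$$
r_j(\Omega\cap V_j)=\{x:\ \bar x\in W_j,\ a_j<x_N<g_j(\bar x)\}.
$$
\end{itemize}
It belongs to $C^{m-1,1}_M(\A)$ if, in addition, $g_j\in C^{m-1,1}(\overline W_j)$ and
$$
\sum_{1\le|\alpha|\le m-1}\|D^\alpha g_j\|_{L^\infty(W_j)}+\sum_{|\alpha|=m-1}{\rm Lip}\,(D^\alpha g_j)\le M,\qquad j\le s'.
$$
\end{defn}

Since $W_j$ is convex, the last inequality by itself implies ${\rm Lip}\,g_j\le M$. If $\Omega\in C^{0,1}_M(\A)$, then $|\partial\Omega|=0$, and a function belongs to $W^{m,2}_0(\Omega)$ exactly when its continuation by zero belongs to $W^{m,2}(\R^N)$; see \cite[Thm.~5.29]{AF}.

The coefficients $A_{\alpha\beta}=A_{\beta\alpha}$, $|\alpha|=|\beta|=m$, are real measurable functions on $U$ such that, for some $\theta\ge1$,
\begin{equation}\label{ell}
\theta^{-1}|\xi|^2\le\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}(x)\xi_\alpha\xi_\beta\le\theta|\xi|^2
\end{equation}
for all $x\in U$ and all real vectors $\xi=(\xi_\alpha)_{|\alpha|=m}$. In particular $|A_{\alpha\beta}|\le\theta$. We set
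$$
Q_\Omega(u)=\int_\Omega\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}D^\alpha u\,D^\beta\bar u\,dx .
$$
Let $V(\Omega)=W^{m,2}_0(\Omega)$ in the Dirichlet case and $V(\Omega)=W^{m,2}(\Omega)$ in the Neumann case. For $\Omega\in C^{0,1}_M(\A)$ the form $Q_\Omega$ is closed on $V(\Omega)$, and the associated self-adjoint realization of (\ref{op}) in $L^2(\Omega)$ has compact resolvent. Its eigenvalues are given by the Min-Max Principle
\begin{equation}\label{minmax}
\lambda_n[\Omega]=\min_{\substack{\mathcal L\subset V(\Omega)\\ \dim\mathcal L=n}}\ \max_{0\ne u\in\mathcal L}\frac{Q_\Omega(u)}{\|u\|^2_{L^2(\Omega)}} .
\end{equation}
We denote by $\varphi_n[\Omega]$ corresponding eigenfunctions, orthonormal in $L^2(\Omega)$.

Finally, we record that the classical extension theorem applies on both sides of $\partial\Omega$.

\begin{lem}\label{ext}
Let $\Omega\in C^{0,1}_M(\A)$ and let $G=\Omega$ or $G=\R^N\setminus\overline\Omega$. There is a linear operator $E_G$, the same for all $1\le q\le\infty$, such that $(E_Gf)|_G=f$ and
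$$
\|E_Gf\|_{W^{m,q}(\R^N)}\le C\|f\|_{W^{m,q}(G)}
$$
for all $f\in W^{m,q}(G)$, where $C$ depends only on $\A,m,M,q$.
\end{lem}

{\bf Proof.} Stein's theorem \cite[Ch.~VI, \S3.3, Thm.~5]{St} provides such an operator for any open set $G$ for which there are $\epsilon,L,M>0$ and open sets $U_j$ with the following properties: each ball of radius $\epsilon$ centered on $\partial G$ lies in some $U_j$; no point lies in more than $L$ of the $U_j$; and in each $U_j$ the set $G$ coincides, up to an isometry, with the region above the graph of a function on $\R^{N-1}$ with Lipschitz constant at most $M$. The bound obtained there depends only on $N,m,q,\epsilon,L,M$.

For either choice of $G$ take $U_j=V_j$, $j\le s'$, $\epsilon=\rho$ and $L=s$. By (i) a point of $\partial G\subset\partial\Omega$ lies in the closure of some $(V_j)_\rho$, and $j\le s'$ by (ii). By (iii), $G\cap V_j$ is the part of $V_j$ on one side of the graph of $g_j$, and $g_j$ extends to $\R^{N-1}$ with the same Lipschitz constant. \hfill$\Box$

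\begin{rem}\label{reflection}
{\rm For $\Omega\in C^{m-1,1}_M(\A)$, which is the setting of \cite{BL12}, Stein's theorem can be replaced by the reflection of Hestenes \cite{He}. Fix $\psi_j,\zeta_j\in C_c^\infty(V_j)$, depending only on $\A$, with $\zeta_j\psi_j=\psi_j$ and $\sum_{j=1}^s\psi_j=1$ near the closure of $\cup_j(V_j)_\rho$. Then $\psi_0=1-\sum_{j=1}^{s'}\psi_j$ vanishes near $\partial\Omega$, so $\psi_0f$ can be continued by zero.

In the $j$-th chart, $1\le j\le s'$, replace $x_N$ by $t=\pm(x_N-g_j(\bar x))$, with $t>0$ on $G\cap V_j$. This change of variables and its inverse preserve volume and have derivatives of orders $1,\dots,m$ bounded in terms of $M$, so they act boundedly on $W^{m,q}$. Thus $\psi_jf$ becomes a function $h_j\in W^{m,q}(W_j\times]0,\infty[)$. For $t<0$ put
$$
h_j(\bar x,t)=\sum_{k=1}^m\gamma_kh_j(\bar x,-2^kt),
$$
where the $\gamma_k$ solve the Vandermonde system $\sum_{k=1}^m\gamma_k(-2^k)^i=1$, $0\le i<m$. The traces of all derivatives of order less than $m$ match at $t=0$. Hence the continued function lies in $W^{m,q}(W_j\times\R)$, and its norm has grown by at most a factor depending on $m$ and $N$. In the original variables, $E_Gf=\psi_0f+\sum_{j=1}^{s'}\zeta_jh_j$ is the required extension.}
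\end{rem}

\section{A transition operator for higher order Sobolev spaces}

The following statement covers both boundary conditions.

\begin{thm}\label{transition}
Let $\A$ be an atlas in $\R^N$, $m\in\N$, $M>0$ and $2<p\le\infty$. There is $C>0$, depending only on $\A,m,M,p$, such that for all $\Omega_1,\Omega_2\in C^{0,1}_M(\A)$ there is a linear map $T:V(\Omega_1)\cap W^{m,p}(\Omega_1)\to V(\Omega_2)$ satisfying
\begin{eqnarray}
\|\D_{\Omega_2}Tu\|_p&\le&C\,\|\D_{\Omega_1}u\|_p,\label{bounded}\\
\|\D_{\Omega_2}Tu-\D_{\Omega_1}u\|_{p'}&\le&C\,|\Omega_1\vartriangle\Omega_2|^{1-\frac2p}\,\|\D_{\Omega_1}u\|_p.\label{small}
\end{eqnarray}
\end{thm}

{\bf Proof.} {\it Neumann case.} Let $Tu=(E_{\Omega_1}u)|_{\Omega_2}$. Lemma~\ref{ext} gives $Tu\in V(\Omega_2)$ and (\ref{bounded}). The family $\D_{\Omega_2}Tu-\D_{\Omega_1}u$ vanishes outside $\Omega_1\vartriangle\Omega_2$, so (\ref{small}) follows from (\ref{holder}) and (\ref{bounded}), with a larger $C$.

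{\it Dirichlet case.} Let $G=\R^N\setminus\overline\Omega_2$ and let $u_0$ be the continuation of $u$ by zero. Since $u\in W^{m,2}_0(\Omega_1)$, we have $\D_{\R^N}u_0=\D_{\Omega_1}u$. Hence $u_0\in W^{m,q}(\R^N)$ for $1\le q\le p$. We set
$$
w=u_0-E_G(u_0|_G),\qquad Tu=w|_{\Omega_2}.
$$
The function $w\in W^{m,2}(\R^N)$ vanishes on $G$, and $|\partial\Omega_2|=0$. Therefore $Tu\in W^{m,2}_0(\Omega_2)$ and $\D_{\Omega_2}Tu=\D_{\R^N}w$. By Lemma~\ref{ext}, for $q=p$ and for $q=p'$,
$$
\|\D_{\Omega_2}Tu-\D_{\Omega_1}u\|_q=\|E_G(u_0|_G)\|_{W^{m,q}(\R^N)}\le C\|u\|_{W^{m,q}(\Omega_1\cap G)} .
$$
The choice $q=p$ gives (\ref{bounded}). The choice $q=p'$ gives (\ref{small}), by (\ref{holder}) with $S=\Omega_1\cap G\subset\Omega_1\setminus\Omega_2$. \hfill$\Box$

\begin{rem}
{\rm Although it is not needed below, the same formulas also yield \cite[Thm.~3.1]{BL12}. That theorem provides, in the class $C^{m-1,1}_M(\A)$, operators bounded in the $W^{m,q}$ norm, $1\le q\le\infty$, with $Tu=u$ on a large open set $\Omega_3\subset\Omega_1\cap\Omega_2$. Take the extension of Remark~\ref{reflection} and let $F=\overline\Omega_1\setminus\Omega_2$. Inside $\Omega_2$, the function $E_G(u_0|_G)$ vanishes off the images of the sets $F\cap{\rm supp}\,\psi_j$ under the maps $(\bar x,t)\mapsto(\bar x,-2^{-k}t)$, $1\le k\le m$. These images are compact and their total measure is at most $s|F|$. Removing them from $\Omega_1\cap\Omega_2$ leaves an open set $\Omega_3$ on which $Tu=u$ in both cases, and $|\Omega_i\setminus\Omega_3|\le(s+1)|\Omega_1\vartriangle\Omega_2|$ for $i=1,2$.}
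\end{rem}

\section{Estimates for the eigenvalues via the Lebesgue measure}

The next theorem holds for both boundary conditions and contains \cite[Thm.~4.1]{BL12}.

\begin{thm}\label{main}
Let $\A$ be an atlas in $\R^N$, $m,n\in\N$, $M>0$, and let the coefficients $A_{\alpha\beta}=A_{\beta\alpha}$ be real measurable functions on $U$ satisfying (\ref{ell}). Let $2<p\le\infty$ and $M_1,\dots,M_n>0$.

Then there is $c_n>0$, depending only on $n,\A,m,M,\theta,p,M_1,\dots,M_n$, such that
\begin{equation}\label{mainest}
\lambda_n[\Omega_2]\le\lambda_n[\Omega_1]+c_n|\Omega_1\vartriangle\Omega_2|^{1-\frac2p}
\end{equation}
for all $\Omega_1,\Omega_2\in C^{0,1}_M(\A)$ with $\|\varphi_k[\Omega_1]\|_{W^{m,p}(\Omega_1)}\le M_k$, $k=1,\dots,n$, and $|\Omega_1\vartriangle\Omega_2|<c_n^{-1}$.
\end{thm}

{\bf Proof.} Let $T$ and $C$ be as in Theorem~\ref{transition}. We put
$$
\lambda=\lambda_n[\Omega_1],\qquad\delta=|\Omega_1\vartriangle\Omega_2|^{1-\frac2p},\qquad b=\theta\,C(C+1)\sum_{k=1}^nM_k^2 .
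$$
Let $\mathcal L$ be the span of $\varphi_1[\Omega_1],\dots,\varphi_n[\Omega_1]$, and let $u\in\mathcal L$ with $\|u\|_{L^2(\Omega_1)}=1$. Write $X=\D_{\Omega_1}u$ and $Y=\D_{\Omega_2}Tu$. Then $Q_{\Omega_1}(u)\le\lambda$, and $\|X\|_p^2\le\sum_{k=1}^nM_k^2$ by the Cauchy--Schwarz inequality. Since the coefficients are real and symmetric,
\begin{eqnarray*}
Q_{\Omega_2}(Tu)-Q_{\Omega_1}(u)&=&{\rm Re}\int_U\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}\,(Y_\alpha-X_\alpha)\,\overline{(Y_\beta+X_\beta)}\,dx,\\
\|Tu\|^2_{L^2(\Omega_2)}-1&=&{\rm Re}\int_U(Y_0-X_0)\,\overline{(Y_0+X_0)}\,dx .
\end{eqnarray*}
By H\"older's inequality, (\ref{bounded}) and (\ref{small}), both right-hand sides have modulus at most
$$
\theta\,\|Y-X\|_{p'}\|Y+X\|_p\le b\delta .
$$
Assume that $b\delta\le1/2$. Then $T$ is injective on $\mathcal L$, and (\ref{minmax}) applied to the subspace $T\mathcal L$ gives
$$
\lambda_n[\Omega_2]\le\frac{\lambda+b\delta}{1-b\delta}\le\lambda+2b(1+\lambda)\delta .
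$$
Moreover, by H\"older's inequality,
$$
\lambda=Q_{\Omega_1}(\varphi_n[\Omega_1])\le\Lambda:=\theta\,|U|^{1-\frac2p}M_n^2 .
$$
Thus the theorem holds with $c_n=\max\{2b(1+\Lambda),\,(2b)^{1/(1-2/p)}\}$. \hfill$\Box$\\

Dirichlet eigenvalues do not decrease when the open set shrinks, so we obtain the following. (Coefficients given only on $\Omega_1$ may be continued to $U$ by the identity matrix.)

\begin{corol}\label{inclusion}
In the setting of Theorem~\ref{main}, consider Dirichlet boundary conditions and assume also that $\Omega_2\subset\Omega_1$. Then
\begin{equation}\label{inclest}
\lambda_n[\Omega_1]\le\lambda_n[\Omega_2]\le\lambda_n[\Omega_1]+c_n|\Omega_1\setminus\Omega_2|^{1-\frac2p}.
\end{equation}
\end{corol}

Exchanging the roles of the two sets gives a two-sided estimate for both boundary conditions.

\begin{corol}\label{twosided}
In the setting of Theorem~\ref{main}, assume also that $\|\varphi_k[\Omega_2]\|_{W^{m,p}(\Omega_2)}\le M_k$ for $k=1,\dots,n$. Then
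$$
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_n|\Omega_1\vartriangle\Omega_2|^{1-\frac2p}.
$$
\end{corol}

For coefficients of class $C^m$ and boundaries uniformly of class $C^{2m}$, elliptic regularity supplies the bounds $M_k$ with $p=\infty$; see \cite[Section~4]{BL12}. In that application the estimate is linear in $|\Omega_1\vartriangle\Omega_2|$.

\section{An example}

The sharpness of (\ref{inclest}) was established in \cite[Section~5]{BL12} for plane sectors, and by Lamberti and Perin \cite{LP} for cones, through the asymptotics of zeros of cross-products of Bessel functions. It is quicker to bound the variation from below by the energy of the eigenfunction on the removed set. A lower bound of this kind is due to Kozlov \cite{Ko}; we prove the case that we need. To reach all $p>2$ we use coefficients of the type introduced by Meyers \cite{Me}.

\begin{thm}
Let $N=2$, $m=n=1$ and $2<p\le\infty$. The exponent $1-2/p$ in (\ref{inclest}), and hence in (\ref{mainest}), cannot be replaced by any $\gamma>1-2/p$.
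\end{thm}

{\bf Proof.} If $p=\infty$ let $\nu=1$; otherwise choose $1-2/p<\nu<\min\{\gamma,1\}$. In polar coordinates $(r,\vartheta)$ consider the half-disc $\Omega=\{0<r<1,\ 0<\vartheta<\pi\}$ and the form
$$
Q_\Omega(u)=\int_\Omega\left(|\partial_ru|^2+\nu^2r^{-2}|\partial_\vartheta u|^2\right)dx,
$$
which satisfies (\ref{ell}) with $\theta=\nu^{-2}$. Separation of variables gives the basis of Dirichlet eigenfunctions $J_{k\nu}(\kappa r)\sin k\vartheta$, where $k\in\N$ and $\kappa$ is a positive zero of the Bessel function $J_{k\nu}$. Their gradients are $O(r^{\nu-1})$, so they all belong to $W^{1,p}(\Omega)$. The first eigenvalue $\lambda_1=\lambda_1[\Omega]$ is smaller than $\lambda_2=\lambda_2[\Omega]$, and its eigenfunction $\varphi=\varphi_1[\Omega]$ corresponds to $k=1$.

For small $\epsilon>0$ let $S=\{x\in\Omega:\ |x_1|+x_2\le\epsilon\}$ and $\Omega(\epsilon)=\Omega\setminus S$. The sets $\Omega$ and $\Omega(\epsilon)$ lie in one class $C^{0,1}_M(\A)$, since they differ only near the origin, where the graph $x_2=0$ is replaced by $x_2=(\epsilon-|x_1|)^+$. We have $|S|=\epsilon^2$, and $S$ contains the half-disc of radius $\epsilon/2$. Since $\partial_r\varphi$ is asymptotic to a non-zero multiple of $r^{\nu-1}\sin\vartheta$ as $r\to0$, there is $c>0$ independent of $\epsilon$ such that
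\begin{equation}\label{energy}
Q_S(\varphi)\ge c\,\epsilon^{2\nu}=c\,|S|^\nu .
\end{equation}

Continue $\varphi_1[\Omega(\epsilon)]$ by zero and write it as $a\varphi+z$, with $z$ orthogonal to $\varphi$ in $L^2(\Omega)$. Then $\|z\|^2_{L^2(\Omega)}=1-|a|^2$ and
$$
\lambda_1[\Omega(\epsilon)]-\lambda_1=Q_\Omega(z)-\lambda_1\|z\|^2_{L^2(\Omega)}\ge\left(1-\frac{\lambda_1}{\lambda_2}\right)Q_\Omega(z).
$$
On $S$ we have $z=-a\varphi$, so $Q_\Omega(z)\ge|a|^2Q_S(\varphi)$. Also $Q_\Omega(z)\ge\lambda_1(1-|a|^2)\ge(1-|a|^2)Q_S(\varphi)$. Adding these two inequalities gives $2Q_\Omega(z)\ge Q_S(\varphi)$, and by (\ref{energy})
$$
\lambda_1[\Omega(\epsilon)]-\lambda_1[\Omega]\ge\frac c2\left(1-\frac{\lambda_1}{\lambda_2}\right)|\Omega\setminus\Omega(\epsilon)|^\nu .
$$
Since $\nu<\gamma$, estimate (\ref{inclest}) with exponent $\gamma$ fails as $\epsilon\to0^+$. \hfill$\Box$

\end{document}
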